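\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}

\title[Null controllability of degenerate nonlinear diffusion]{A Necessary and Sufficient Condition for the Local Null Controllability of Degenerate Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the diffusivity of a quasilinear parabolic equation may vanish at the target state before controllability is lost.

Let $a$ be odd and increasing, with regular asymptotics at $0$. In every dimension and for every control region $\omega\Subset\Omega$, the equation
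\[
y_t-\Delta a(y)=1_\omega u,\qquad y|_{\partial\Omega}=0,
\]
is locally null controllable if and only if $\int_0 \frac{dr}{a(r)\log^2 r}<\infty$. For $a(r)=r/|\log|r||^{\gamma}$ this means $\gamma<1$.

For $\gamma\ge1$ we prove more: a solution of arbitrary sign that vanishes on an open set at some time has vanished there at all earlier times. Hence no initial state that is nonzero outside $\ov\omega$ can be driven to zero, whatever the time and the size of the control. The same holds for the porous medium equation with $m>1$ close to $1$ and for the $p$-Laplace equation with $p>2$ close to $2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement and Main Results}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set of class $C^2$, and let $\omega\Subset\Omega$ be open and nonempty. We study the control system
\begin{equation}\label{main}
\begin{array}{l}
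y_t-\Delta a(y)=1_\omega u\ \text{ on } Q=\Omega\times(0,T),\\
y(0)=y_0,\quad y|_{\partial\Omega\times(0,T)}=0.
\end{array}
\end{equation}
The function $a\in C^1(\R)$ is odd and $a'(r)>0$ for $r\ne0$. The case of interest is $a'(0)=0$, in which the equation degenerates exactly at the state we want to reach.

Data and controls are bounded and may change sign. Then \eqref{main} has a unique bounded weak solution $y\in C([0,T];L^2(\Omega))$ with $a(y)\in L^2(0,T;H^1_0(\Omega))$, and the comparison principle holds \cite{V}. We call \eqref{main} \emph{locally null controllable in time $T$} if, for each $\eps>0$, there is $\delta>0$ such that every $y_0$ with $\|y_0\|_\infty\le\delta$ is driven to $y(T)=0$ by a control with $\|u\|_\infty\le\eps$.

We measure amplitudes on a logarithmic scale, $r=e^{-L}$, and put
\begin{equation}\label{D}
D(L)=\frac{a(r)}r,\qquad \theta(L)=-\frac{D'(L)}{D(L)}=\frac{ra'(r)}{a(r)}-1.
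\end{equation}
Our standing assumption is that the following limit exists:
\begin{equation}\label{H}
\gamma=\lim_{L\to\infty}L\,\theta(L)\in[0,\infty].
\end{equation}
This excludes oscillations but does not restrict the rate of degeneracy. If $a(r)=r/|\log |r||^{\gamma}$ near $0$, then $\theta=\gamma/L$. For the porous medium equation, $a(r)=|r|^{m-1}r$ with $m>1$, one has $\theta=m-1$ and $\gamma=\infty$.

\begin{theorem}\label{A}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{main} is locally null controllable in some time $T>0$.
\item[(ii)] It is locally null controllable in every time $T>0$.
\item[(iii)] For $0<\delta<1$,
\begin{equation}\label{crit}
I(\delta):=\int_0^\delta\frac{dr}{a(r)\log^2r}=\int_{\log(1/\delta)}^\infty\frac{dL}{L^2D(L)}<\infty.
\end{equation}
\end{itemize}
If they hold, there are $C,\delta_0>0$ such that every $y_0$ with $\|y_0\|_\infty\le\delta\le\delta_0$ is driven to zero in time at most $CI(\delta)$ by a control with $\|u\|_\infty\le\delta^{1/2}$. Moreover, every $y_0\in L^\infty(\Omega)$ can then be driven to zero in finite time.
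\end{theorem}

The integral converges for $\gamma<1$ and diverges for $\gamma>1$. For $\gamma=1$ both cases occur: if $D(L)=(\log L)^\sigma/L$, it converges exactly when $\sigma>1$. The function $a(r)=r/|\log|r||$ has $\int_0 a'(r)\,dr/r=\infty$, the classical condition for infinite speed of propagation, and yet controllability fails for it.

The reason is a rigidity property of local solutions, which also rules out large controls. Below, weak solutions on $\mathcal O\times(0,T]$ are understood to have finite energy on compact subsets of $\mathcal O\times(0,T]$.

\begin{theorem}\label{B}
There is $m_n>1$, depending only on $n$, with the following property. Assume that the integral in \eqref{crit} diverges and that
\begin{equation}\label{weak}
\text{either}\quad\gamma<\infty\quad\text{or}\quad\lim_{L\to\infty}\theta(L)=m-1\ \text{ with }1<m<m_n.
\end{equation}
Let $\mathcal O\subset\R^n$ be open and let $y$ be a continuous weak solution of $y_t=\Delta a(y)$ on $\mathcal O\times(0,T]$. If $y(T)=0$ on $\mathcal O$, then $y\equiv0$.

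In particular, if a solution of \eqref{main} satisfies $y(T)=0$ for some $T$ and some $u\in L^\infty(Q)$, then $y_0=0$ almost everywhere in $\Omega\setminus\ov\omega$.
\end{theorem}

\begin{theorem}\label{C}
Let $2<p<m_n+1$ and let $w$ be a weak solution of $w_t=\dv(|\nabla w|^{p-2}\nabla w)$ on $\mathcal O\times(0,T]$. If $w(T)=0$ on $\mathcal O$, then $w\equiv0$.
\end{theorem}

\begin{remark}
Theorems \ref{B} and \ref{C} involve no boundary conditions, so they apply to boundary controls as well. Their analogue for the heat equation is false. For $\gamma<\infty$ we obtain a dichotomy: either every bounded state can be driven to zero, or only states supported in $\ov\omega$ can.
\end{remark}

\begin{remark}
Our $m_n$ is close to $1$. For the porous medium equation with $m\ge m_n$, Theorem \ref{A} excludes local null controllability, but we do not prove the stronger conclusion of Theorem \ref{B}.
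\end{remark}

\subsection{History of the Problem}
Null controllability of the heat equation from any open set is due to Lebeau and Robbiano \cite{LR} and to Fursikov and Imanuvilov \cite{FI}. Beceanu proved local exact controllability to stationary solutions for $y_t-\Delta a(y)=1_\omega u+f$ with $a'>0$, in one dimension \cite{B1} and in higher dimensions \cite{B2}. More general quasilinear equations are treated in \cite{LZ,FLTM,KLZ}. All these results require uniform parabolicity at the target. Theorem \ref{A} says how far that requirement can be relaxed when the target is zero.

Much less is known when the diffusivity vanishes with the solution. Coron, D\'iaz, Drici and Mingazzini \cite{CDDM} drive the one-dimensional porous medium equation to zero, using a time-dependent source on the whole interval in addition to boundary controls. Geshkovski \cite{G} controls a regularized equation for perturbations of the Barenblatt solution. C\^indea and Lacour \cite{CL} study approximate null controllability of the $p$-Laplace equation, and exact null controllability in a range of $p<2$ where solutions become extinct by themselves.

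It is classical that the support of a nonnegative solution does not shrink \cite{V}. This does not settle null controllability, since a control can produce infinitely many changes of sign. Frequency monotonicity (see for instance \cite{SS}) excludes extinction of uncontrolled solutions, but it is a global argument.

We use several ideas from earlier work. Evaluating a logarithmic nonlinearity on the Carleman weight is the key step in the recent paper of Le Balc'h \cite{LB} on the semilinear problem of Fern\'andez-Cara and Zuazua \cite{FZ}. There, following \cite{ELM}, the remainder is treated as a source and measured with the same weight as the state. Here this device is applied to the principal part, and it serves both to construct controls and to exclude them. The Carleman computation follows \cite{FI}, with a weight that is bounded at the initial time as in \cite{BEG}. The iteration over shrinking time intervals goes back to \cite{LR}. The deformation of pseudoconvex weights is in the tradition of \cite{Ho}.

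\section{Overview of the Proof}
We write $\|\cdot\|$ for $L^2$ norms and $d=(\nabla,\partial_t)$.

When $a'(0)=0$, the linearization at zero contains no diffusion. We use a substitute. If $|y|\le e^{-\Lambda}$ for a large smooth function $\Lambda(x,t)$, write
\[
a(y)=D(\Lambda)\,y+g.
\]
Near the zeros of $y$, the remainder $g$ is not small compared with $D(\Lambda)y$. Compared with $D(\Lambda)e^{-\Lambda}$, however, it is only of size $\theta(\Lambda)$. A Carleman inequality with weight $e^{\Lambda}$ tolerates second order errors of roughly the square root of that size. To normalize the amplitude $e^{-L}$ to $1$, we use
\begin{equation}\label{AL}
A_L(z)=\frac{e^La(e^{-L}z)}{D(L)}=z\,\frac{D(l)}{D(L)},\qquad A_L'(z)=(1+\theta(l))\frac{D(l)}{D(L)},
\end{equation}
where $l=L-\log|z|$.

The positive result starts from an inequality for the adjoint equation. Given $T_1>0$, let $Q_1=\Omega\times(0,T_1)$ and $Q_\omega=\omega\times(0,T_1)$. Let $\mathcal P$ be the space of $p\in L^2(0,T_1;H^2\cap H^1_0(\Omega))$ with $p_t\in L^2(Q_1)$ and $p(T_1)=0$.

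\begin{proposition}\label{car1}
There are $T_1,\delta_1,s_1,C_1>0$ and $\Theta\in C^2(\ov Q_1)$, with $\Theta(\cdot,0)\le-1$ and $\Theta(\cdot,T_1)\ge2$, such that for $s\ge s_1$, $\|b-1\|_{C^1(\ov Q_1)}\le\delta_1$ and $p\in\mathcal P$,
\begin{multline}\label{carleman1}
s^{-1/2}\|e^{-s\Theta}\Delta p\|+s\|e^{-s\Theta(0)}p(0)\|\\
\le C_1\big(\|e^{-s\Theta}(sp_t+b\Delta p)\|+s^{n+2}\|e^{-s\Theta}p\|_{L^1(Q_\omega)}\big).
\end{multline}
\end{proposition}

A fixed point argument turns this into one step of a control strategy.

\begin{proposition}\label{step}
Let $\gamma<\infty$. There is $\eps>0$ such that, for all large $L$, every $y_0$ with $\|y_0\|_\infty\le e^{-L}$ admits a control with $\|u\|_\infty\le e^{-L/2}$ for which
\[
\|y(\tau_L)\|_\infty\le e^{-(1+\eps)L},\qquad \tau_L=\frac{T_1}{\eps LD(L)}.
\]
\end{proposition}

Infinitely many such steps fit into a finite time exactly when \eqref{crit} holds.

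The negative results rest on a local inequality. Its hypotheses describe a weight $\Lambda$ and the coefficient $D(\Lambda)$ after rescaling around a point. Let $U_r$ be the ball of radius $r$ about the origin of $\R^{n+1}$, and let $\|\cdot\|_*$ be the norm of $L^2(\R;H^{-2}(\R^n))$.

\begin{proposition}\label{car2}
There are $\delta_2,\eta_0,C>0$, depending only on $n$, with the following property. Let $0<\eta\le\eta_0$ and $R=\eta^{-3/4}$. Let $\mu\in\R^n$, $|\mu|\le1$, $\xi=(\mu,1-|\mu|^2)$ and $\kappa\in[0,1]$, and assume that
\begin{equation}\label{alt}
\kappa\ge3/4\quad\text{or}\quad|\mu|^2\le1/8.
\end{equation}
Let $\Lambda\in C^2(U_R)$ and $b\in C^1(U_R)$ satisfy $\Lambda(0)=0$, $d\Lambda(0)=\xi$, $b(0)=1$ and
\begin{equation}\label{model}
|d^2\Lambda-\kappa\eta\,\xi\otimes\xi|+|db+\eta\xi|\le\delta_2\eta\quad\text{on }U_R.
\end{equation}
Then every $z\in L^2$ supported in $U_{R/2}$ satisfies
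\begin{equation}\label{carleman2}
\eta^{1/2}\|e^\Lambda z\|\le C\|e^\Lambda(z_t-\Delta(bz))\|_*.
\end{equation}
\end{proposition}

We use this inequality as a maximum principle. It shows that $|y|$ cannot touch a barrier $e^{-\Lambda}$ of this type from below, even when the barrier decreases very fast in time. Sliding such barriers backward from the final time gives the next statement. The divergence of the integral in \eqref{crit} is what keeps the barriers positive.

\begin{proposition}\label{small}
Under the assumptions of Theorem \ref{B} on $a$, there is $L_0=L_0(a,n)$ such that the following holds. Let $B$ be a ball, and let $y\in C(\ov B\times[t_0,\infty))$ be a weak solution of $y_t=\Delta a(y)$ in $B\times(t_0,\infty)$. If $|y|\le e^{-L_0}$ and $y=0$ for $t\ge T$, then $y\equiv0$.
\end{proposition}

In both directions we pass from integral to pointwise bounds as follows.

\begin{proposition}\label{sup}
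Let $A\in C^1(\R)$ be odd and strictly increasing. Let $z$ be a bounded weak solution of $z_t-\Delta A(z)=f$ in $\mathcal C_r=B_r(x_0)\times(t_0-r^2,t_0)$. If $k>0$ and $c_0\le A'\le1/c_0$ on $[k,\|z\|_\infty]$, then
\[
\|z\|_{L^\infty(\mathcal C_{r/2})}\le k+C(n,c_0)\big(r^{-(n+2)/2}\|z\|_{L^2(\mathcal C_r)}+r^2\|f\|_{L^\infty(\mathcal C_r)}\big).
\]
For a solution of the homogeneous Dirichlet problem, extended by zero, $\mathcal C_r$ may cross the lateral boundary. It may also cross $t=0$ if $k\ge\|z(0)\|_\infty$.
\end{proposition}

Section 3 contains the proofs of Propositions \ref{car1}, \ref{car2} and \ref{sup}. The remaining statements are proved in Section 4.

\section{Proof of Auxiliary Results}

\subsection{Carleman Inequalities}
Both inequalities come from one identity. For $\Lambda\in C^2$ and $\rho\in C^1$ put
\[
V=|\nabla\Lambda|^2+\rho\Lambda_t,\quad S=-\Delta-V,\quad X=\rho\partial_t+2\nabla\Lambda\cdot\nabla,\quad\mathcal E=|\nabla w|^2-Vw^2.
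\]
Then $e^\Lambda(\rho\partial_t-\Delta)e^{-\Lambda}=S+X+\Delta\Lambda$. If $w\in W^{2,1}_2(Q_1)$ vanishes on the lateral boundary $\Sigma$, integration by parts gives
\begin{equation}\label{id}
\begin{aligned}
2\langle Sw,Xw\rangle={}&\iint\Big(4\nabla^2\Lambda(\nabla w,\nabla w)+2w_t\nabla\rho\cdot\nabla w+(XV)w^2\Big)\\
&-\iint(\rho_t+2\Delta\Lambda)\mathcal E+\Big[\int_\Omega\rho\,\mathcal E\Big]_0^{T_1}-2\iint_\Sigma\partial_\nu\Lambda\,(\partial_\nu w)^2.
\end{aligned}
\end{equation}
For compactly supported $w$ the identity holds on any open set, without the last two terms.

\begin{proof}[Proof of Proposition \ref{car1}]
We may assume that $\omega$ is a ball. By \cite{FI} there is $\psi\in C^2(\ov\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, with $\nabla\psi\ne0$ on $\ov\Omega\setminus\omega$. For $\lambda\ge1$ let $\varphi=e^{\lambda\psi}$ and $k=(4\|\nabla^2\psi\|_\infty+1)\lambda\varphi$. Then $4\nabla^2\varphi+k\ge1$ as quadratic forms, and
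\[
H:=4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-k(|\nabla\varphi|^2+1)-1\ge4\lambda^4\varphi^3|\nabla\psi|^4-C\lambda^3\varphi^3.
\]
Fix $\lambda$ so that $H\ge1$ outside $\omega$. Choose a smooth $\beta$ on $[0,\infty)$ with
\[
\beta(0)=0,\quad\beta'(0)=-2\|\nabla\varphi\|_\infty^2-2,\quad\beta'\le1,\quad\beta''\le1,
\]
and $\beta'=1$ for large $t$. Take $T_1$ with $\beta(T_1)\ge\|\varphi\|_\infty+2$, and set $\Theta=\beta(t)-\varphi(x)$.

Apply \eqref{id} with $\Lambda=-s\Theta$, $\rho=-s/b$ and $w=e^{-s\Theta}p$, assuming $\delta_1\le1/2$. We have
\[
V=s^2(|\nabla\varphi|^2+\beta'/b),\qquad XV=s^3\big(4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\beta''+O(\delta_1)\big).
\]
The term on $\Sigma$ is nonnegative. Since $V(0)\le-s^2$ and $w(T_1)=0$, the term in square brackets is at least $\frac12s^3\|w(0)\|^2$.

Let $\mathcal N=s^3\|w\|^2+s\|\nabla w\|^2$. From $|\nabla\rho|\le C\delta_1s$ and
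\begin{equation}\label{wt}
s|w_t|\le C(|Xw|+s|\nabla w|)
\end{equation}
we see that the term containing $\nabla\rho$ is bounded by $\frac12\|Xw\|^2+C\delta_1\mathcal N$. Next choose $k_1\in C^1(\ov\Omega)$ with $|k_1-k-2\Delta\varphi|\le\delta_1$. Then $-(\rho_t+2\Delta\Lambda)=s(k-k_1+O(\delta_1))$, and
\[
s\iint k_1\mathcal E=s\langle Sw,k_1w\rangle-s\iint w\nabla k_1\cdot\nabla w\le\tfrac12\|Sw\|^2+C(\delta_1)s^{-1}\mathcal N.
\]
Collecting terms, we obtain
\begin{multline*}
\|Sw+Xw\|^2\ge\tfrac12\big(\|Sw\|^2+\|Xw\|^2+s^3\|w(0)\|^2\big)\\
+s\|\nabla w\|^2+s^3\iint Hw^2-\big(C\delta_1+C(\delta_1)s^{-1}\big)\mathcal N.
\end{multline*}
With $f=e^{-s\Theta}(sp_t+b\Delta p)$ we also have $\|Sw+Xw\|\le2\|f\|+Cs\|w\|$. Fix $\delta_1$ small and then take $s$ large. It follows that
\begin{equation}\label{M}
\mathcal M:=\big(\mathcal N+\|Sw\|^2+\|Xw\|^2+s^3\|w(0)\|^2\big)^{1/2}\le C\|f\|+Cs^{3/2}\|w\|_{L^2(Q_\omega)}.
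\end{equation}

By \eqref{wt}, $s^{1/2}\|w\|_{H^1(Q_1)}\le C\mathcal M$. Nash's inequality on $Q_\omega\subset\R^{n+1}$ states that
\[
\|w\|_{L^2}\le h\|w\|_{H^1}+Ch^{-(n+1)/2}\|w\|_{L^1},\qquad0<h\le1.
\]
Taking $h=c/s$ with $c$ small, we can replace the last term of \eqref{M} by $Cs^{n+2}\|w\|_{L^1(Q_\omega)}$. Finally, $\|e^{-s\Theta}\Delta p\|\le\|Sw\|+Cs^{1/2}\mathcal N^{1/2}$, so the left side of \eqref{carleman1} is at most $C\mathcal M$.
\end{proof}

We say that $z\in L^2(Q_1)$ solves
\begin{equation}\label{gen}
sz_t-\Delta\widetilde A(x,t,z)=1_\omega v,\qquad z(0)=z_0,
\end{equation}
\emph{by transposition} if $\widetilde A(\cdot,z)\in L^2(Q_1)$ and, for all $p\in\mathcal P$,
\[
\iint_{Q_1}\big(szp_t+\widetilde A(\cdot,z)\Delta p+1_\omega vp\big)+s\int_\Omega z_0p(0)=0.
\]
Weak solutions of the Dirichlet problem have this property.

\begin{corollary}\label{dual}
In the setting of Proposition \ref{car1}, let $z_0\in L^2(\Omega)$ and $g\in L^2(Q_1)$. There is a pair $(z,v)$ solving \eqref{gen} with $\widetilde A=bz+g$ and satisfying
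\begin{equation}\label{lin}
\max\big(\|e^{s\Theta}z\|,\ s^{-n-2}\|e^{s\Theta}v\|_\infty\big)\le C_1\big(\|e^{s\Theta(0)}z_0\|+s^{1/2}\|e^{s\Theta}g\|\big).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{carleman1}, the map
\[
\big(-e^{-s\Theta}(sp_t+b\Delta p),\ -s^{n+2}e^{-s\Theta}p|_{Q_\omega}\big)\longmapsto s\int_\Omega z_0p(0)+\iint_{Q_1}g\Delta p
\]
is a well defined linear functional on a subspace of $L^2(Q_1)\times L^1(Q_\omega)$. For the sum of the two norms, its norm is at most the right side of \eqref{lin}. Extend it by the Hahn--Banach theorem, and write the pair representing the extension as $(e^{s\Theta}z,s^{-n-2}e^{s\Theta}v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{car2}]
All constants depend only on $n$. Put $\rho=1/b$, $\sigma=|\mu|^2$ and $\delta=\delta_2+\eta^{1/4}$. By \eqref{model}, on $U_R$,
\begin{equation}\label{near}
|d\Lambda-\xi|+|b-1|+|V-1|\le C\eta^{1/4},\qquad d\rho=\eta\xi+O(\delta\eta).
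\end{equation}

\emph{Step 1: an $L^2$ inequality.} Let $w\in W^{2,1}_2$ have compact support in $U_R$. We compute
\[
dV=2\nabla\Lambda\cdot d\nabla\Lambda+\rho\,d\Lambda_t+\Lambda_t\,d\rho=\eta\big(\kappa(1+\sigma)+1-\sigma\big)\xi+O(\delta\eta).
\]
Since $\xi\cdot(2\mu,1)=1+\sigma$, this gives
\[
XV=\eta\big(\kappa(1+\sigma)^2+1-\sigma^2\big)+O(\delta\eta).
\]
Using $w_t=b(Xw-2\nabla\Lambda\cdot\nabla w)$, we find
\begin{multline*}
4\nabla^2\Lambda(\nabla w,\nabla w)+2w_t\nabla\rho\cdot\nabla w\\
=-4\eta(1-\kappa)(\mu\cdot\nabla w)^2+O\big(\delta\eta|\nabla w|^2+\eta|Xw||\nabla w|\big).
\end{multline*}
The function $\rho_t+2\Delta\Lambda$ is a constant of size $O(\eta)$, up to an error $O(\delta\eta)$. Moreover $\iint\mathcal E=\langle Sw,w\rangle$, and therefore
\[
\|\nabla w\|^2\le(1+C\delta)\|w\|^2+\|Sw\|\|w\|.
\]
Inserting these facts in \eqref{id} and using Young's inequality, we get
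\[
\|Sw+Xw\|^2\ge(1-C\eta^{1/2})\big(\|Sw\|^2+\|Xw\|^2\big)+\eta(\mathcal B-C\delta)\|w\|^2,
\]
where
\[
\mathcal B=\kappa(1+\sigma)^2+1-\sigma^2-4(1-\kappa)\sigma.
\]
If $\kappa\ge3/4$, then $\mathcal B\ge\frac34(1+2\sigma)-\sigma\ge\frac34$. If $\sigma\le1/8$, then $\mathcal B\ge1-\sigma^2-4\sigma\ge\frac14$. So for small $\delta_2$ and $\eta_0$,
\begin{equation}\label{L2}
\eta^{1/2}\|w\|\le C\|(S+X)w\|.
\end{equation}

\emph{Step 2: low frequencies.} Now let $w=e^\Lambda z$. Then $e^\Lambda(z_t-\Delta(bz))=Pw$, where
\[
Pw=w_t-\Lambda_tw-\Delta(bw)+2\dv(bw\nabla\Lambda)-(|\nabla\Lambda|^2+\Delta\Lambda)bw.
\]
We may assume $\|Pw\|_*<\infty$. Let $J$ be convolution in $x$ with a fixed function in $C_c^\infty(B_1)$ whose Fourier transform has modulus at least $1/2$ at frequencies $|k|\le2$. Then $Jw\in W^{2,1}_2$ has compact support in $U_R$.

If $|\nabla c|\le C\eta$ on $U_R$, then
\[
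\|\partial_x^jJ(cw)-c\,\partial_x^jJw\|\le C\eta\|w\|,\qquad|j|\le2.
\]
Apply this to $c=\Lambda_t$, $b$, $b\nabla\Lambda$ and $b|\nabla\Lambda|^2$, and recall that $\Delta\Lambda=O(\eta)$. The result is $\|JPw-b(S+X)Jw\|\le C\eta\|w\|$. By \eqref{L2},
\begin{equation}\label{low}
\eta^{1/2}\|Jw\|\le C\|Pw\|_*+C\eta\|w\|.
\end{equation}

\emph{Step 3: high frequencies.} Let $P_0=\partial_t-\Delta+2\mu\cdot\nabla-1$. The real part of its symbol is $|k|^2-1$, so Plancherel's theorem gives $\|w\|\le C\|Jw\|+C\|P_0w\|_*$. By \eqref{near}, $\|(P-P_0)w\|_*\le C\eta^{1/4}\|w\|$. Hence $\|w\|\le C\|Jw\|+C\|Pw\|_*$ for small $\eta$. Together with \eqref{low}, this proves \eqref{carleman2}.
\end{proof}

\begin{corollary}\label{contact}
After decreasing $\eta_0=\eta_0(n)$, the following holds in the setting of Proposition \ref{car2}. Let $z$ be scalar or $\R^n$-valued, and suppose that on $U_R$
\[
|z|\le e^{-\Lambda},\quad z_t-\Delta(bz)=\sum_{|j|\le2}\partial_x^jg_j,\quad|g_j|\le2\big(\eta^{2/3}|z|+e^{-\Lambda-\eta^{-1/3}}\big).
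\]
Then $\|z\|_{L^2(U_2)}\le\eta$.
\end{corollary}

\begin{proof}
Take $\chi_0\in C_c^\infty(U_{1/2})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $U_{1/4}$. Set
\[
\chi(x,t)=\chi_0(x/R,t/R)\exp\big(-\eta^{2/3}\sqrt{1+|x|^2+t^2}\big).
\]
Since $\eta^{2/3}R=\eta^{-1/12}$, we have $|d\chi|+|d^2\chi|\le C\eta^{2/3}\chi+C\exp(-\eta^{-1/12}/4)$.

The first and second derivatives of $\Lambda$ are bounded. By Leibniz's rule, $e^\Lambda((\chi z)_t-\Delta(b\chi z))$ is therefore a sum of $x$-derivatives, of order at most two, of functions supported in $U_{R/2}$ and bounded by
\[
Ce^\Lambda\Big(\chi\sum|g_j|+(|d\chi|+|d^2\chi|)\big(|z|+\sum|g_j|\big)\Big)\le C\eta^{2/3}\chi e^\Lambda|z|+Ce^{-\eta^{-1/12}/4}.
\]
Applying \eqref{carleman2} to each component of $\chi z$, we obtain
\[
(\eta^{1/2}-C\eta^{2/3})\|\chi e^\Lambda z\|\le CR^{(n+1)/2}e^{-\eta^{-1/12}/4}.
\]
As $\chi e^\Lambda\ge c>0$ on $U_2$, the claim follows for small $\eta$.
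\end{proof}

\subsection{Regularity and Stability Results}

\begin{proof}[Proof of Proposition \ref{sup}]
Let $H_j(r)=\min(jr_+,1)$. Test the equation with $\phi\,H_j(A(z)-A(k))$, where $\phi\ge0$ is a smooth test function, using the chain rule of \cite{ALu} for the time derivative. Drop the nonnegative term containing $H_j'$ and let $j\to\infty$. This shows that $w=(z-k)_+$ satisfies
\begin{equation}\label{sub}
w_t-\dv(c\nabla w)\le|f|,\qquad c_0\le c\le1/c_0,
\end{equation}
where $c=A'(z)$ on $\{z>k\}$. For the Dirichlet problem, $\phi$ need not vanish on the lateral boundary, nor at $t=0$ if $k\ge\|z(0)\|_\infty$. Thus the extension of $w$ by zero also satisfies \eqref{sub}.

The De Giorgi--Moser estimate for nonnegative subsolutions \cite[Chapter VI]{Li} reads
\begin{equation}\label{moser}
\|w\|_{L^\infty(\mathcal C_{r/2})}\le C(n,c_0)\big(r^{-(n+2)/2}\|w\|_{L^2(\mathcal C_r)}+r^2\|f\|_{L^\infty(\mathcal C_r)}\big).
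\end{equation}
The same argument applies to $-z$.
\end{proof}

\begin{lemma}\label{mono}
Let $b\in C(\ov Q_1)$ be positive. Let $\widetilde A(x,t,z)$ be continuous and strictly increasing in $z$, with $\widetilde A-bz$ bounded. For $z_0\in L^2(\Omega)$ and $v\in L^2(Q_\omega)$, equation \eqref{gen} has a solution $z[v]$ by transposition, and it is unique on each interval $(0,t)$. If $v_j\rightharpoonup v$ in $L^2$, then $z[v_j]\to z[v]$ in measure. Uniqueness also holds for $\widetilde A=bz+g$ with $g\in L^2(Q_1)$.
\end{lemma}

\begin{proof}
Existence follows from the theorem on evolution equations with bounded, coercive, hemicontinuous monotone operators \cite[Chapter 2]{Lio}, applied on $L^2(\Omega)$ with pivot space $H^{-1}(\Omega)$.

Let $z$ be a solution by transposition and put $\zeta=(-\Delta)^{-1}z$, with Dirichlet conditions. Then
\[
s\zeta_t+\widetilde A(\cdot,z)=(-\Delta)^{-1}(1_\omega v),\qquad\zeta(0)=(-\Delta)^{-1}z_0.
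\]
In particular $\zeta\in W^{2,1}_2(Q_1)$. For two solutions $z_j,z$ with controls $v_j,v$, subtract these equations and multiply by $z_j-z$:
\begin{multline*}
\frac s2\|\nabla(\zeta_j-\zeta)(t)\|^2+\int_0^t\!\!\int_\Omega\big(\widetilde A(\cdot,z_j)-\widetilde A(\cdot,z)\big)(z_j-z)\\
=\int_0^t\!\!\int_\omega(v_j-v)(\zeta_j-\zeta).
\end{multline*}
This gives both uniqueness statements. If $v_j\rightharpoonup v$, it also shows that $z_j$ is bounded in $L^2$. Hence $\zeta_j$ is bounded in $W^{2,1}_2$ and precompact in $L^2$, and the right side tends to zero. By strict monotonicity, every subsequence of $z_j$ has a further subsequence converging to $z$ almost everywhere.
\end{proof}

\section{Proof of the Controllability Results}

\subsection{Proposition \ref{step}}

\begin{proof}
\emph{Step 1: scaling.} Let $s=\eps L$ and $\Theta_*=\|\Theta\|_\infty+1$, and require $\eps\Theta_*\le1/4$. In the variables
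\[
z(x,t)=e^Ly\Big(x,\frac t{sD(L)}\Big),\qquad v(x,t)=\frac{e^L}{D(L)}\,u\Big(x,\frac t{sD(L)}\Big),
\]
the problem on $(0,\tau_L)$ becomes
\begin{equation}\label{true}
sz_t-\Delta A_L(z)=1_\omega v\ \text{ on }Q_1,\qquad z(0)=z_0,\quad\|z_0\|_\infty\le1.
\end{equation}
Define $b=D(L+s\Theta)/D(L)$. For large $L$, \eqref{H} gives
\begin{equation}\label{slow}
|\theta(l)|\le2(\gamma+1)/L\quad\text{when }|l-L|\le s\Theta_*.
\end{equation}
We can therefore fix $\eps$ so small that, for all large $L$,
\begin{equation}\label{ell}
\|b-1\|_{C^1}\le\delta_1,\qquad\tfrac12\le A_L'(z)\le2\quad\text{for }e^{-s\Theta_*}\le|z|\le e^{s\Theta_*}.
\end{equation}
From now on constants are independent of $L$ and $z_0$, and $L$ is large.

\emph{Step 2: truncation.} Let $W=s^{n+1}e^{-s\Theta}$, and let $\pi z$ be the projection of $z$ onto $[-W,W]$. Put
\[
G(x,t,z)=A_L(\pi z)-b\,\pi z,\qquad\widetilde A=bz+G.
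\]
Then $\widetilde A$ satisfies the hypotheses of Lemma \ref{mono}, and $\widetilde A=A_L$ for $|z|\le W$.

If $|\pi z|\ge s^{-1}e^{-s\Theta}$, then $L-\log|\pi z|$ differs from $L+s\Theta$ by at most $(n+1)\log s$. In that case \eqref{AL} and \eqref{slow} give $|G|\le Cs^{-1}(\log s)|z|$. Otherwise the monotonicity of $A_L$ gives $|G|\le Cs^{-1}e^{-s\Theta}$. In both cases
\begin{equation}\label{G}
|G(x,t,z)|\le C\,\frac{\log s}s\,\big(|z|+e^{-s\Theta}\big).
\end{equation}

\emph{Step 3: fixed point.} For $v\in L^\infty(Q_\omega)$ let $g[v]=G(\cdot,z[v])$, with $z[v]$ as in Lemma \ref{mono}. Let $\mathcal T(v)$ be the set of all $v'$ for which some pair $(z',v')$ satisfies the conclusion of Corollary \ref{dual} with $g=g[v]$. This set is nonempty and convex. Since $G$ is bounded, all these sets lie in one closed ball $\mathcal K$ of $L^\infty(Q_\omega)$. In the weak topology of $L^2$, the ball $\mathcal K$ is compact and metrizable.

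If $v_j\rightharpoonup v$, then $g[v_j]\to g[v]$ in $L^2$, by Lemma \ref{mono} and bounded convergence. The linear equation and the bound \eqref{lin} pass to weak limits, so $\mathcal T$ has a closed graph. The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that a map with closed graph and nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point. Thus there is $v\in\mathcal T(v)$.

By uniqueness for the linear equation, $z=z[v]$ and $v$ satisfy \eqref{lin} with $g=G(\cdot,z)$. Using \eqref{G} and $\Theta(0)\le-1$, we find
\[
\max\big(\|e^{s\Theta}z\|,\ s^{-n-2}\|e^{s\Theta}v\|_\infty\big)\le Ce^{-s}+C\,\frac{\log s}{\sqrt s}\,\big(\|e^{s\Theta}z\|+1\big).
\]
For large $L$ it follows that
\begin{equation}\label{fp}
\|e^{s\Theta}z\|\le1,\qquad|v|\le s^{n+2}e^{-s\Theta}.
\end{equation}

\emph{Step 4: the truncation is inactive.} Let $\hat z$ be the bounded weak solution of \eqref{true} with this control. The maximum principle gives $|\hat z|\le1+T_1s^{-1}\|v\|_\infty\le e^{s\Theta_*}$. Set
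\[
\mathcal J(t)=\|e^{s\Theta}\hat z\|_{L^2(\Omega\times(0,t))},
\]
and suppose that $\mathcal J(t)\le2$.

Take $(x_0,t_0)\in\Omega\times(0,t]$. We apply Proposition \ref{sup} in the time variable $t/s$, with $r=1/s$ and $k=e^{-s\Theta(x_0,t_0)}$. By \eqref{ell} we may take $c_0=1/2$. In the variables $(x,t)$ the cylinder has radius and height $1/s$, so $s\Theta$ varies by $O(1)$ on it. If it crosses $t=0$, then $\Theta(x_0,t_0)<0$ and $k\ge\|z_0\|_\infty$. On the smaller cylinder we obtain $|\hat z|\le C(s^{(n+1)/2}+s^n)k$. Hence
\[
|\hat z|\le Cs^ne^{-s\Theta}\le W\quad\text{on }\Omega\times(0,t).
\]
Thus $\hat z$ solves \eqref{gen} on $(0,t)$. By uniqueness $\hat z=z$ there, and \eqref{fp} gives $\mathcal J(t)\le1$.

Since $\mathcal J$ is continuous and $\mathcal J(0)=0$, we conclude that $\mathcal J(T_1)\le1$ and $|\hat z|\le W$ on $Q_1$. In particular $|\hat z(T_1)|\le s^{n+1}e^{-2s}\le e^{-s}$, which is the required bound on $y(\tau_L)$. Finally, $D$ is bounded at infinity, so $|u|\le D(L)e^{-L+s\Theta_*}\le e^{-L/2}$.
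\end{proof}

\subsection{Proposition \ref{small}}

\begin{proof}
Translations and parabolic dilations preserve the equation, so we assume that $B$ is the unit ball. We also assume $T>t_0$. We use a large constant $K\ge10$ and then a small constant $\eta_1\le\eta_0$, both depending only on $n$. Put
\[
m_n=1+\eta_1,\qquad\alpha=1-\frac1{2K}.
\]
Since the integral in \eqref{crit} diverges, $\gamma\ge1$.

\emph{Step 1: two auxiliary functions.} We construct a number $L_0$ such that $\theta>0$ on $[L_0/2,\infty)$, together with functions $F$ and $E$. The function $F$ is positive, unbounded and $C^2$ on $[L_0/2,\infty)$, with $F'>0$. We write $q=-F''/F'$. The function $E$ is positive and $C^1$ on $(0,\infty)$, constant near $0$, and satisfies
\begin{equation}\label{E}
|hE'(h)|\le E(h),\qquad\int^\infty\frac{dh}{hE(h)}=\infty.
\end{equation}
For every $L\ge L_0$, with $\eta=\theta(L)$ and $R=\eta^{-3/4}$, we require:
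\begin{itemize}
\item[(a)] $1/(2L)\le\eta\le\eta_1$ and $4R<L/2$;
\item[(b)] $0\le q(L)\le\eta$ and $\eta F(L)\ge KF'(L)$;
\item[(c)] $|\theta(l)-\eta|+|q(l)-q(L)|\le\eta/K$ for $|l-L|\le4R$;
\item[(d)] $D(L)/\eta\le C_2E(h)$ for $F(L)\le h\le2F(L)$, with $C_2$ independent of $L$.
\end{itemize}
By \eqref{weak}, property (a) holds for large $L$, and $R=o(L)$. Also by \eqref{weak}, $\theta(l)/\theta(L)\to1$ as $L\to\infty$, uniformly for $|l-L|\le4R$.

\emph{The case $\gamma=1$.} Take $F(l)=l^{1-\alpha}$. Then $q=\alpha/l$ and $F/F'=2Kl$. Since $l\theta(l)\to1$, properties (b) and (c) hold for large $L$, and also
\begin{equation}\label{34}
q(L)\ge\tfrac34\eta.
\end{equation}
Define $E$ for large arguments by $E(F(l))=lD(l)$. At $h=F(l)$ we have $hE'/E=2K(1-l\theta(l))\to0$. So $E$ can be extended to small $h$ as required, by cutting off $hE'/E$. Moreover,
\[
\int^\infty\frac{dh}{hE(h)}=\frac1{2K}\int^\infty\frac{dl}{l^2D(l)}=\infty.
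\]
Property (d) follows from $D(L)/\eta\le2E(F(L))\le4E(h)$. Let $h_0=F(L_0/2)$.

\emph{The case $\gamma>1$.} Fix $L_1\ge1$ with $l\theta(l)\ge1$ for $l\ge L_1$. Then $lD(l)$ is nonincreasing there, so (d) holds with $E=1$. For a parameter $\eps\in(0,1]$ take
\[
F(L)=\int_{L_1}^L\Big(D(l)^\alpha+\frac\eps l\Big)dl.
\]
With $\varpi=D^\alpha/F'\in(0,1)$ we have
\begin{equation}\label{q}
q=\varpi\alpha\theta+(1-\varpi)/l,\qquad\alpha/l\le q\le\theta.
\end{equation}
Thus $l^\alpha F'(l)$ is nonincreasing, which gives
\[
F(L)\ge2KL\,F'(L)\big(1-(L_1/L)^{1-\alpha}\big).
\]
This proves (b) for large $L$. Next, $|\varpi'|=\varpi|q-\alpha\theta|\le\theta$, so $|\varpi(l)-\varpi(L)|\le8\eta^{1/4}$ for $|l-L|\le4R$. By \eqref{q}, property (c) holds if $\eta_1$ is small and $L$ is large. The resulting $L_0>2L_1$ and $C_2$ do not depend on $\eps$. Neither does $h_0:=\int_{L_1}^{L_0/2}D^\alpha\le F(L_0/2)$.

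\emph{Step 2: the barriers.} Let $\ell_0'=\ell_0E(\ell_0)$ with $\ell_0(0)=h_0$. By \eqref{E}, the function $\ell_0$ is defined on all of $\R$, is positive, increases to infinity, and satisfies $0\le\ell_0\ell_0''\le2(\ell_0')^2$. For $M\ge2C_2K$ and $\tau\in[t_0,T]$ put
\begin{gather*}
\ell(t)=\ell_0(M(t-\tau)),\qquad\phi(x,t)=\ell(t)(1-|x|^2),\\
\Lambda_\tau=F^{-1}\big(\max(\phi,F(L_0/2))\big).
\end{gather*}
Note that $\Lambda_\tau>L_0/2$ only where $|x|<1$ and $t>\tau$. We claim that
\begin{equation}\label{claim}
|y|<e^{-\Lambda_{t_0}}\quad\text{on }\ov B\times[t_0,T],
\end{equation}
provided, when $\gamma>1$, that $\eps$ is small in terms of $M$.

The claim implies the proposition. Indeed, for $\tau=t_0$, $|x|<1$ and $t>t_0$, we have $\phi(x,t)\to\infty$ as $M\to\infty$. When $\gamma>1$, $F$ is bounded above by its value for $\eps=1$. In both cases, therefore, $\Lambda_{t_0}(x,t)\to\infty$.

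Suppose that \eqref{claim} fails. The maximum of $|y|e^{\Lambda_\tau}$ on $\ov B\times[t_0,T]$ is continuous in $\tau$, and it is less than $1$ for $\tau=T$. So it equals $1$ for some $\tau\in[t_0,T)$. Since $y=0$ for $t\ge T$, we have
\[
|y|\le e^{-\Lambda_\tau}\quad\text{on }\ov B\times[t_0,\infty),
\]
with equality at a point $(x_1,t_1)$, $t_1<T$. Put $L=\Lambda_\tau(x_1,t_1)$. Since $|y|\le e^{-L_0}$, we have $L\ge L_0$.

\emph{Step 3: rescaling at the contact point.} Let $\eta=\theta(L)$, $R=\eta^{-3/4}$ and $\kappa=q(L)/\eta\in[0,1]$. With derivatives evaluated at $(x_1,t_1)$, define $N>0$ and $\mu$ by
\[
N^2=|\nabla\Lambda_\tau|^2+\frac{\partial_t\Lambda_\tau}{D(L)},\qquad\mu=\frac{\nabla\Lambda_\tau}N.
\]
Set also
\[
Z=\frac{F(L)}{F'(L)},\qquad\vartheta=\frac{\ell(t_1)}{F'(L)N^2}.
\]
We first check that
\begin{equation}\label{Z}
1/Z\le\eta/K,\qquad\vartheta\le\eta/K.
\end{equation}
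The first bound is (b). For the second, write
\[
\frac1\vartheta=\frac{4\ell(t_1)|x_1|^2}{F'(L)}+\frac{ME(\ell(t_1))(1-|x_1|^2)}{D(L)},
\]
and recall that $\ell(t_1)(1-|x_1|^2)=F(L)$. If $|x_1|^2\ge1/2$, the first term is at least $2Z$. Otherwise $F(L)\le\ell(t_1)\le2F(L)$, and by (d) the second term is at least $M/(2C_2\eta)\ge K/\eta$.

Let $\Gamma(x,t)=(x_1+x/N,\ t_1+t/(D(L)N^2))$. Then
\[
\tilde\phi:=\frac{\phi\circ\Gamma-F(L)}{F'(L)}=\tilde\ell(t)\big(Z+\mu\cdot x-\vartheta|x|^2\big)-Z,
\]
where
\[
\tilde\ell(0)=1,\qquad\tilde\ell'(0)=\frac{1-|\mu|^2}Z>0,\qquad0\le\tilde\ell\,\tilde\ell''\le2(\tilde\ell')^2.
\]
The last inequality says that $|(\tilde\ell/\tilde\ell')'|\le1$. Since $R\le Z/2$, we get $\tilde\ell/\tilde\ell'\ge Z/2$ for $|t|\le R$. There we have $\tilde\ell\le C$, $\tilde\ell'\le C/Z$ and $\tilde\ell''\le C/Z^2$. In this step $C$ depends only on $n$. By \eqref{Z}, with $\xi=(\mu,1-|\mu|^2)=d\tilde\phi(0)$,
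\[
|d^2\tilde\phi|\le C\eta/K,\qquad|d\tilde\phi-\xi|\le C\eta^{1/4},\qquad|\tilde\phi|\le2R\qquad\text{on }U_R.
\]

By (b) and (c), both $F'(l)/F'(L)$ and $D(l)/D(L)$ are $1+O(\eta^{1/4})$ for $|l-L|\le4R$. Hence $\Lambda:=\Lambda_\tau\circ\Gamma-L$ satisfies $|\Lambda|\le3R$ on $U_R$. By (a), $\Lambda_\tau>L_0/2$ on $\Gamma(U_R)$, so $\Gamma(U_R)\subset B\times(t_0,\infty)$. Put $l=L+\Lambda$ and $b=D(l)/D(L)$. Then
\begin{gather*}
d\Lambda=\frac{F'(L)}{F'(l)}\,d\tilde\phi,\qquad d^2\Lambda=\frac{F'(L)}{F'(l)}\,d^2\tilde\phi+q(l)\,d\Lambda\otimes d\Lambda,\\
db=-\theta(l)\,b\,d\Lambda.
\end{gather*}
By (c), the left side of \eqref{model} is at most $C(K^{-1}+\eta^{1/4})\eta$. So \eqref{model} holds when $K$ is large and $\eta_1$ is small.

\emph{Step 4: the alternative \eqref{alt}.} For $\gamma=1$ it follows from \eqref{34}. Suppose that $\gamma>1$ and $\kappa<3/4$. Then \eqref{q} gives $\varpi(L)<5/6$, and hence $D(L)^\alpha\le5\eps$. Now $\ell'=M\ell$, $F'\ge D^\alpha$ and $F(L)\ge h_0$, so at $(x_1,t_1)$
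\[
|\mu|^2\le\frac{D(L)|\nabla\Lambda_\tau|^2}{\partial_t\Lambda_\tau}\le\frac{4\ell(t_1)^2D(L)}{MF(L)F'(L)}\le\frac{4h_0e^{2M(T-t_0)}}M\,(5\eps)^{(1-\alpha)/\alpha}.
\]
The right side does not depend on the contact point. In Step 2 we choose $\eps$ so that it is at most $1/8$.

\emph{Step 5: the contradiction.} The function $z=e^Ly\circ\Gamma$ satisfies
\[
z_t=\Delta A_L(z)\ \text{ and }\ |z|\le e^{-\Lambda}\ \text{ on }U_R,\qquad|z(0)|=1.
\]
Where $z\ne0$, write $|z|=e^{-\Lambda-r}$ with $r\ge0$. By \eqref{AL},
\[
\frac{A_L(z)}{bz}=\frac{D(l+r)}{D(l)}\in(0,1].
\]
If $r\le\eta^{-1/3}$, this ratio is at least $1-\frac32\eta^{2/3}$, by (c). Otherwise $|z|\le e^{-\Lambda-\eta^{-1/3}}$. Since $b\le4/3$, in both cases
\begin{equation}\label{rem}
|A_L(z)-bz|\le2\big(\eta^{2/3}|z|+e^{-\Lambda-\eta^{-1/3}}\big).
\end{equation}
Corollary \ref{contact} now gives $\|z\|_{L^2(U_2)}\le\eta$.

On the other hand, $|z|\le e^4$ on $U_2$, and $\frac12\le A_L'\le2$ on $[\frac12,e^4]$ by \eqref{AL}. Apply Proposition \ref{sup} on $B_1\times(-1,0)$ with $k=\frac12$. Since $z$ is continuous, we get
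\[
1=|z(0)|\le\tfrac12+C(n)\eta_1.
\]
This is false for small $\eta_1$, and \eqref{claim} follows.
\end{proof}

\subsection{Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
Extend $y$ by zero for $t>T$. The extension is a continuous weak solution on $\mathcal O\times(0,\infty)$. Given a ball $B\Subset\mathcal O$, let
\[
t_*=\inf\{t>0:\ y=0\text{ on }\ov B\times[t,\infty)\}.
\]
If $t_*>0$, continuity provides $t_0\in(0,t_*)$ with $|y|\le e^{-L_0}$ on $\ov B\times[t_0,\infty)$. By Proposition \ref{small}, $y=0$ there, which contradicts the definition of $t_*$. Hence $y\equiv0$.

Now let $y$ solve \eqref{main} with $y(T)=0$, and extend $y$ and $u$ by zero. Since $a$ is locally Lipschitz, $a^{-1}$ is a coercive monotone graph on bounded sets. The continuity theorem for bounded solutions of $(a^{-1}(v))_t=\Delta v$ \cite{Sa,DV} shows that $y$ is continuous on $(\Omega\setminus\ov\omega)\times(0,\infty)$. By the first part, it vanishes there. Since $y\in C([0,T];L^2(\Omega))$, we get $y_0=0$ on $\Omega\setminus\ov\omega$.
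\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Extend $w$ by zero for $t>T$. The gradient $y=\nabla w$ is continuous \cite[Chapter IX]{DB}, and $w$ is smooth where $y\ne0$. We repeat the proofs of Proposition \ref{small} and Theorem \ref{B} for the vector $y$, with $D(L)=e^{-(p-2)L}$ and $A_L(z)=|z|^{p-2}z$. Apart from the scaling, the equation enters only in Step 5.

There $z$ is the gradient of a solution of the $p$-Laplace equation. Since $\partial_iz^j=\partial_jz^i$, we have, summing over $j$,
\[
z^i_t-\Delta(bz^i)=\partial_i\partial_j\big((|z|^{p-2}-b)z^j\big)+\partial_j\big(z^j\partial_ib-z^i\partial_jb\big).
\]
By \eqref{rem} and $|\nabla b|\le C\eta$, Corollary \ref{contact} applies and gives $\|z\|_{L^2(U_2)}\le\eta$.

Where $z\ne0$, the scalar $z\cdot z(0)$ solves a linear parabolic equation in divergence form with matrix $|z|^{p-2}(I+(p-2)z\otimes z/|z|^2)$. For $\frac12\le|z|\le e^4$ and small $\eta_1$, its eigenvalues lie in $[\frac12,2]$. So \eqref{moser} applies to $(z\cdot z(0)-\frac12)_+$ and gives the same contradiction. We conclude that $\nabla w\equiv0$. Then $w_t\equiv0$, and so $w\equiv0$.
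\end{proof}

\subsection{Theorem \ref{A}}

\begin{proof}
Assume (iii). Then $\gamma\le1$. Put $L=\log(1/\delta)$ and $L_j=(1+\eps)^jL$, with $\eps$ as in Proposition \ref{step} and $\delta$ small. Apply that proposition successively at the levels $L_j$, $j\ge0$. By \eqref{H}, $D$ is comparable to $D(L_j)$ on $[L_j,L_{j+1}]$. The total time is therefore
\[
T_*=\sum_{j\ge0}\frac{T_1}{\eps L_jD(L_j)}\le C\int_L^\infty\frac{dl}{l^2D(l)}=CI(\delta).
\]
The concatenated control is bounded by $\delta^{1/2}$. The solution is continuous in $L^2$ on $[0,T_*]$, so $y(T_*)=0$. With $u=0$ it remains zero afterwards. Since $I(\delta)\to0$ as $\delta\to0$, this proves (ii) and the quantitative statement.

For arbitrary $y_0\in L^\infty(\Omega)$, first take $u=0$. For each $k>0$, the functions $(\pm y-k)_+$ satisfy \eqref{sub} with $f=0$ and vanish on the boundary. By Poincar\'e's inequality they tend to zero in $L^2$. Hence $\|y(t)\|\to0$, and Proposition \ref{sup} gives $\|y(t)\|_\infty\to0$. Once $\|y(t)\|_\infty\le\delta_0$, we apply the control constructed above.

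Clearly (ii) implies (i). It remains to show that (i) fails when the integral diverges, in which case $\gamma\ge1$. For $\gamma<\infty$ this follows from Theorem \ref{B}.

For $\gamma=\infty$ we use the classical travelling waves with finite speed \cite{V}. The function
\[
\Pi(r)=\int_0^r\frac{a'(\sigma)}\sigma\,d\sigma=D(L)+\int_L^\infty D(l)\,dl,\qquad r=e^{-L},
\]
is finite. After a translation, $\ov\omega\subset\{x_1<0\}$, where $x_1$ now denotes the first coordinate, and there is a ball $B\Subset\Omega\cap\{x_1>2h\}$ for some $h>0$. Given $T$, choose $c>0$ with $cT\le h$ and $2ch<\Pi(1)$. Then
\[
\bar y=\Pi^{-1}\big(c(h+ct-x_1)_+\big)
\]
satisfies $\partial_1a(\bar y)=-c\bar y$. So it solves the uncontrolled equation for $x_1>0$ and $0<t<T$, and it vanishes on $B$.

Suppose that $T\|u\|_\infty<\Pi^{-1}(ch)$. Define $Y=t\|u\|_\infty$ for $x_1\le0$ and $Y=\min(\bar y,t\|u\|_\infty)$ for $x_1>0$. Then $Y$ is a supersolution of the equation with source $1_\omega|u|$. If $y_0$ is a positive constant, comparison gives $y\ge-Y$, and hence $y\ge0$ on $B\times(0,T)$. Let $\phi_1>0$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $\lambda_1$. Then
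\[
\frac d{dt}\int_By\phi_1\ge-\lambda_1\int_Ba(y)\phi_1\ge-C\int_By\phi_1.
\]
Thus $y(T)\ne0$, however small the constant $y_0$ is, and (i) fails.
\end{proof}

\end{document}
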